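# On $L^p$ Boundary Value Problems for Maxwell's Equations with Measurable Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the time-harmonic Maxwell system with real, bounded measurable, anisotropic coefficients, we reduce $L^p$ estimates of nontangential maximal functions to the scalar regularity and Neumann problems, and we prove converse statements. As consequences we obtain uniform estimates in periodic homogenization in Lipschitz domains, and estimates of the electric field in chord-arc domains for Dahlberg–Kenig–Pipher permittivities.

## 1. Introduction

Let $\Omega$ be a bounded two-sided chord-arc domain in $\mathbb R^3$ with connected boundary. Thus $\Omega$ and its exterior are NTA domains, and the surface measure $\sigma$ is Ahlfors regular. Bounded Lipschitz domains with connected boundary are examples. We write $n$ for the outer normal, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|_{p,\sigma}$ for that of $L^p(\partial\Omega)$.

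Let $A$ and $B$ be real measurable $3\times3$ matrices, not necessarily symmetric, such that for some $\mu>0$,
$$
A\xi\cdot\xi\ge\mu|\xi|^2,\qquad B\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A|,\,|B|\le 1/\mu . \tag{1.1}
$$
For $\lambda\in\mathbb C$ consider the system
$$
\nabla\times E=BH,\qquad \nabla\times H=\lambda AE,\qquad \operatorname{div}(AE)=0\quad\text{in }\Omega. \tag{1.2}
$$
If $\lambda=\omega^2\neq0$, then $E$ and $H/(i\omega)$ are the electric and magnetic fields at frequency $\omega$ in a medium with permittivity $A$ and permeability $B$. A solution has *finite energy* if $E,H\in L^2(\Omega)$.

Let $H_0(\mathrm{curl})$ be the closure of $C_0^\infty(\Omega;\mathbb C^3)$ in $H(\mathrm{curl})=\{V\in L^2:\nabla\times V\in L^2\}$. Put $V_A=\{V\in H_0(\mathrm{curl}):\operatorname{div}(AV)=0\}$ and
$$
\mathfrak a(V,\varphi)=\int_\Omega B^{-1}(\nabla\times V)\cdot\nabla\times\varphi-\lambda\int_\Omega AV\cdot\varphi .
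$$
We call $\lambda$ *regular with bound $\kappa$* if for each $K\in L^2$ there is exactly one $V\in V_A$ with
$$
\mathfrak a(V,\varphi)=\int_\Omega K\cdot\nabla\times\varphi\quad\text{for all }\varphi\in H_0(\mathrm{curl}),
$$
this $V$ satisfies $\|\nabla\times V\|_2\le\kappa\|K\|_2$, and the same holds for $A^T,B^T$. This excludes only a discrete set of $\lambda$ (Remark 2.3).

Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and let $\Gamma(y)=\{x\in\Omega:|x-y|<a\,\delta(x)\}$ with $a$ fixed and large. Set
$$
F^\sharp(x)=\Big(\frac1{|B(x,\delta(x)/2)|}\int_{B(x,\delta(x)/2)}|F|^2\Big)^{1/2},\qquad N(F)(y)=\sup_{x\in\Gamma(y)}F^\sharp(x).
$$
For $g\in C_0^\infty(\mathbb R^3)$, let $u_g\in g+H_0^1(\Omega)$ solve $\operatorname{div}(A\nabla u_g)=0$. Following Kenig and Pipher [KP], we say that $(R)_p$ holds for $A$ if
$$
\|N(\nabla u_g)\|_{p,\sigma}\le C_0\|n\times\nabla g\|_{p,\sigma}\quad\text{for all such }g. \tag{1.3}
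$$
In a Lipschitz domain, $(N)_p$ holds for $B$ if every $v\in H^1(\Omega)$ with $\operatorname{div}(B\nabla v)=0$ and $n\cdot B\nabla v\in L^p(\partial\Omega)$ satisfies
$$
\|N(\nabla v)\|_{p,\sigma}\le C_0\|n\cdot B\nabla v\|_{p,\sigma}. \tag{1.4}
$$

We ask for which media the corresponding estimates hold for (1.2). The first theorem answers this for the electric field. It puts no condition on $B$ beyond (1.1).

**Theorem 1.1.** *Let $1<p<4$ and let $\lambda$ be regular. The following are equivalent.*

*(i) $(R)_p$ holds for $A$.*

*(ii) There is a constant $C$ such that, for every $F\in C_0^\infty(\mathbb R^3;\mathbb C^3)$, the finite energy solution of (1.2) with $E-F\in H_0(\mathrm{curl})$ satisfies*
$$
\|N(E)\|_{p,\sigma}\le C\big\{\|n\times F\|_{p,\sigma}+\|\nabla\times F\|_{L^2(\mathbb R^3)}\big\}. \tag{1.5}
$$

In a Lipschitz domain we estimate both fields in terms of boundary norms alone. Here $n\times E=f$ and the surface divergence $\operatorname{Div}f$ are defined by
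$$
\int_\Omega\{(\nabla\times E)\cdot\varphi-E\cdot\nabla\times\varphi\}=\int_{\partial\Omega}f\cdot\varphi,\qquad
\int_{\partial\Omega}f\cdot\nabla\psi=-\int_{\partial\Omega}(\operatorname{Div}f)\,\psi \tag{1.6}
$$
for $\varphi,\psi$ smooth on $\overline\Omega$. In particular $n\cdot BH=-\operatorname{Div}f$.

**Theorem 1.2.** *Let $\Omega$ be Lipschitz, $1<p<\infty$, and $\lambda$ regular with bound $\kappa$. Suppose that $(R)_p$ holds for $A$ and $B$, and that $(N)_p$ holds for $B$. Then every finite energy solution of (1.2) with $f=n\times E\in L^p$ and $\operatorname{Div}f\in L^p$ satisfies*
$$
\|N(E)\|_{p,\sigma}+\|N(H)\|_{p,\sigma}\le C\big\{\|f\|_{p,\sigma}+\|\operatorname{Div}f\|_{p,\sigma}\big\}, \tag{1.7}
$$
*where $C$ depends only on $p,\mu,\Omega,C_0,\kappa$ and an upper bound for $|\lambda|$. If $p\ge4/3$, then for every tangential $f\in L^p$ with $\operatorname{Div}f\in L^p$ there is exactly one solution with $n\times E=f$ and $N(E),N(H)\in L^p$.*

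For $\lambda\ne0$, the pair $(H,\lambda E)$ solves (1.2) with $A$ and $B$ interchanged. So prescribing $n\times H$ is the same problem for the pair $(B,A)$. Taken together, the two problems are characterized by the scalar ones.

**Theorem 1.3.** *Let $\Omega$ be Lipschitz and $1<p<4$. The estimate (1.7) holds for both $(A,B)$ and $(B,A)$, for all sufficiently small $|\lambda|$, if and only if $(R)_p$ and $(N)_p$ hold for both $A$ and $B$. More precisely:*

*(a) the estimate (1.7) for one regular $\lambda$ implies $(R)_p$ for $A$;*

*(b) if $(R)_p$ holds for $B$, there is $\lambda_0>0$ such that (1.7) for one $\lambda$ with $|\lambda|\le\lambda_0$ implies $(N)_p$ for $B$.*

Two applications follow.

**Corollary 1.4.** *Let $\Omega$ be Lipschitz. Let $A,B$ be symmetric, $\mathbb Z^3$-periodic and Hölder continuous, and satisfy (1.1). Let $\Sigma_\varepsilon$ be the set of Maxwell eigenvalues for $A(x/\varepsilon),B(x/\varepsilon)$. There is $\eta>0$ such that, for $1<p<2+\eta$ and $\operatorname{dist}(\lambda,\Sigma_\varepsilon)\ge d>0$, the estimate (1.7) holds for these coefficients with $C$ independent of $\varepsilon$. So does the Rellich estimate*
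$$
\|n\cdot A(x/\varepsilon)E\|_{p,\sigma}+\|n\times H\|_{p,\sigma}\le C\big\{\|f\|_{p,\sigma}+\|\operatorname{Div}f\|_{p,\sigma}\big\}.
$$

**Corollary 1.5.** *Suppose that $A$ is locally Lipschitz and that $\delta(x)\operatorname{ess\,sup}_{B(x,\delta(x)/2)}|\nabla A|^2\,dx$ is a Carleson measure, of any size. Then there is $p_0>1$ such that (1.5) holds for $1<p<p_0$, for every $B$ satisfying (1.1) and every regular $\lambda$.*

For $A=B=I$ and $p$ near $2$, the estimate (1.7) in Lipschitz domains is due to D. Mitrea, M. Mitrea and Pipher [MMP]. The theory was extended to Riemannian manifolds in [MMT, Mi], where $A$ and $B$ are multiples of one differentiable matrix. Constant coefficients in domains whose normal has small mean oscillation are treated in [HMT]. These works use layer potentials. Static problems in a half-space, with $p=2$ and coefficients independent of the transversal variable, are covered by [AAM]. For periodic coefficients, Shen and Song [SS] proved uniform bounds in $L^p(\Omega)$ and $L^\infty(\Omega)$ in $C^{1,\alpha}$ domains. To our knowledge, Theorems 1.1–1.3 are the first such results for general measurable coefficients, and Corollary 1.5 is new even for $A=B=I$.

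We split each field into a gradient and a more regular vector potential $h$. This leads to a Dirichlet problem for $E$ and a Neumann problem for $H$, both for an equation of the form
$$
\operatorname{div}\{A(\nabla w+h)\}=0. \tag{1.8}
$$
This reduction is the one used in [SS]; see also [BS, KK, Al]. The difficulty is that $h$ does not vanish on $\partial\Omega$ and $A$ has no smoothness. Hence $Ah$ is not an admissible source in the Poisson-regularity theory of [MPT]. We instead subtract from $h$ its mean value at every boundary scale. The resulting local fields differ by gradients of solutions with *affine* boundary values, and $(R)_p$ controls these. The converse in Theorem 1.1 follows from a truncated form of the same decomposition.

We note two limitations. For $p<4/3$ we prove (1.7) for finite energy solutions and do not discuss uniqueness in larger classes. We also do not know whether $(R)_p$ for $B$ can be dropped from Theorem 1.2.

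Section 2 contains facts on the curl operator. The estimate for (1.8) is proved in Section 3, and Theorem 1.1 in Section 4. Section 5 gives the proof of Theorem 1.2, and Section 6 the remaining proofs.

## 2. Some preliminaries

Put $D(z,r)=\Omega\cap B(z,r)$ and $\Delta(z,r)=\partial\Omega\cap B(z,r)$. We use the following standard facts about $N$.

Changing the aperture $a$ changes $\|N(F)\|_{p,\sigma}$ by at most a constant factor. The Whitney decomposition gives $\|F^\sharp\|_{3p/2}\le C\|N(F)\|_{p,\sigma}$ for $p\geq1$, and hence
$$
\|F\|_{6/5}\le C\|N(F)\|_{1,\sigma},\qquad \|F\|_2\le C\|N(F)\|_{4/3,\sigma}. \tag{2.1}
$$
In a Lipschitz domain, for $G\in L^2$ and $1<p<\infty$, the weak traces satisfy
$$
\|n\cdot G\|_{p,\sigma}\le C\|N(G)\|_{p,\sigma}\ \text{ if }\operatorname{div}G=0,\qquad
\|n\times G\|_{p,\sigma}\le C\|N(G)\|_{p,\sigma}\ \text{ if }\nabla\times G\in L^2. \tag{2.2}
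$$
To see this, multiply the test function by a cutoff supported in $\{\delta<t\}$ and let $t\to0$.

For $0<\gamma<1/2$, let $\mathcal M$ be the Morrey space with norm
$$
\|G\|_{\mathcal M}=\sup_{x\in\overline\Omega,\ r>0}r^{-1/2-\gamma}\|G\|_{L^2(D(x,r))}.
$$
Then $L^6\subset\mathcal M\subset L^2$. The next lemma is the De Giorgi–Nash theorem up to the boundary, combined with Caccioppoli's inequality. See [GT, Chapter 8]; the Neumann case follows by reflection. It fixes $\gamma$.

**Lemma 2.1.** *There are $\gamma\in(0,1/2)$ and $C$, depending only on $\mu$ and $\Omega$, with the following property. If $w\in H_0^1$ and $\int A\nabla w\cdot\nabla\varphi=\int\Phi\cdot\nabla\varphi$ for all $\varphi\in H_0^1$, then*
$$
\|w\|_{C^\gamma(\overline\Omega)}+\|\nabla w\|_{\mathcal M}\le C\|\Phi\|_6 .
$$
*If $\Omega$ is Lipschitz, the same holds when $w\in H^1$ has mean zero and the identity holds for all $\varphi\in H^1$.*

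The following decomposition is classical in Lipschitz domains [BS].

**Lemma 2.2.** *Every $V\in H_0(\mathrm{curl})$ can be written as $V=\nabla q+h$, with $q\in H_0^1$, $h\in H_0^1$ and $\|h\|_{H^1}\le C\|\nabla\times V\|_2$.*

*Proof.* Extend $V$ by zero and let $h_1=\nabla\times(-\Delta)^{-1}\nabla\times V$. Then
$$
\|h_1\|_{L^6(\mathbb R^3)}+\|\nabla h_1\|_{L^2(\mathbb R^3)}\le C\|\nabla\times V\|_2,
$$
and $V-h_1=\nabla Q$ in $\mathbb R^3$ for some $Q\in H^1_{loc}$. In the exterior of $\Omega$ we have $\nabla Q=-h_1$.

Fix a ball $U\supset\overline\Omega$. The exterior is a connected NTA domain. After subtracting a constant from $Q$, Poincaré's inequality and Jones' extension theorem [J] give $Q_1\in H^2(\mathbb R^3)$ with $Q_1=Q$ in $U\setminus\overline\Omega$ and $\|Q_1\|_{H^2}\le C\|\nabla\times V\|_2$.

Both $q=Q-Q_1$ and $h=h_1+\nabla Q_1$ belong to $H^1(U)$ and vanish in $U\setminus\overline\Omega$. By the exterior corkscrew condition they belong to $H_0^1(\Omega)$. ∎

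If $V\in V_A$, then $\operatorname{div}\{A(\nabla q+h)\}=0$. The energy estimate and Lemma 2.1 give
$$
\|V\|_2\le C\|h\|_2,\qquad\|V\|_{\mathcal M}\le C\|\nabla\times V\|_2. \tag{2.3}
$$
If $J\in L^2$ and $\operatorname{div}J=0$, then $J$ is orthogonal to $\nabla H^1_0$. By Lemma 2.2 and Sobolev's inequality,
$$
\Big|\int_\Omega J\cdot\varphi\Big|\le C\|J\|_{6/5}\|\nabla\times\varphi\|_2\qquad\text{for }\varphi\in H_0(\mathrm{curl}). \tag{2.4}
$$
Hence $\int J\cdot\varphi=\int K'\cdot\nabla\times\varphi$ for some $K'$ with $\|K'\|_2\le C\|J\|_{6/5}$. For regular $\lambda$, the problem
$$
V\in V_A,\qquad \mathfrak a(V,\varphi)=\int_\Omega\{J\cdot\varphi+K\cdot\nabla\times\varphi\}\quad\text{for all }\varphi\in H_0(\mathrm{curl})
$$
therefore has a unique solution, and
$$
\|\nabla\times V\|_2\le C\kappa\{\|J\|_{6/5}+\|K\|_2\}. \tag{2.5}
$$

**Remark 2.3.** Since $H_0(\mathrm{curl})=V_A\oplus\nabla H_0^1$, it suffices to test with $\varphi\in V_A$. By (2.3), $\|\nabla\times V\|_2$ is a norm on $V_A$, and $V_A$ embeds compactly in $L^2$. The Lax–Milgram theorem shows that all $\lambda\le0$ and all small $\lambda$ are regular, with $\kappa$ depending only on $\mu$ and $\Omega$. By the Fredholm alternative, the nonregular $\lambda$ form a discrete set $\Sigma$. If $A$ and $B$ are symmetric, $\Sigma\subset(0,\infty)$ is the set of Maxwell eigenvalues, and the spectral theorem gives $\kappa\le C\{1+|\lambda|/\operatorname{dist}(\lambda,\Sigma)\}$.

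We shall use three pairs of spaces on $\Omega$:
$$
(X_p,Y_p)=\begin{cases}(L^{6/5},\,W^{1,6/5})&\text{if }1<p<4/3,\\ (L^2,\,H^1)&\text{if }4/3\le p<4,\\ (\mathcal M,\,C^\gamma)&\text{if }4\le p<\infty.\end{cases}
$$
In each case $X_p\subset L^{6/5}$ and $Y_p\subset L^2$. Functions in $Y_p$ extend to $\mathbb R^3$ with comparable norm. The trace theorem for Ahlfors regular measures gives
$$
\|h\|_{p,\sigma}\le C\|h\|_{Y_p}. \tag{2.6}
$$

**Lemma 2.4.** *Let $\Omega$ be Lipschitz and $1<p<\infty$.*

*(a) If $G\in H(\mathrm{curl})$, then $G=\nabla u+h$ with $u,h\in H^1$ and*
$$
\|h\|_{Y_p}\le C\{\|\nabla\times G\|_{X_p}+\|G\|_{6/5}\}.
$$
*If $G$ is smooth on $\overline\Omega$, so are $u$ and $h$.*

*(b) If $b\in L^2$ and $\operatorname{div}b=0$, then $b=\nabla\times h$ with $h\in H^1$ and $\|h\|_{Y_p}\le C\|b\|_{X_p}$.*

*Proof.* Costabel and McIntosh [CM, Section 4] construct pseudodifferential operators $R_\ell$ of order $-1$ and $S_\ell$ of order $-\infty$. These act on $\ell$-forms on $\Omega$, independently of the extension chosen, and satisfy $dR_\ell+R_{\ell+1}d=I-S_\ell$.

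The $R_\ell$ map $L^q$ to $W^{1,q}$ for $1<q<\infty$. Their kernels are $O(|x-y|^{-2})$, with $x$-gradients $O(|x-y|^{-3})$. Since $\int_{D(x,r)}|b|\le Cr^{2+\gamma}\|b\|_{\mathcal M}$, they also map $\mathcal M$ to $C^\gamma$.

For (a), take $u=R_1G$ and $h=R_2(\nabla\times G)+S_1G$.

For (b), write $b=\nabla\times R_2b+S_2b$. The field $S_2b$ is divergence free, and $\|S_2b\|_{H^1}\le C\|b\|_{6/5}$. Since $\partial\Omega$ is connected, [CM, Theorem 1.1] shows that $S_2b$ is the curl of a field with $H^2$ norm at most $C\|b\|_{6/5}$. Finally, $H^2\subset Y_p$. ∎

## 3. Nontangential estimates for scalar elliptic equations

In this section $\Omega$ is a two-sided chord-arc domain, and "solution" refers to $\operatorname{div}(A\nabla u)=0$. Let $N_r$ be defined like $N$, with the restriction $|x-y|<r$. For $0\le t<r$ put
$$
T_{t,r}(u)(y)=\sup\{u^\sharp(x)/\delta(x):\ x\in\Gamma(y),\ t\le|x-y|<r\},
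$$
with $T_{t,r}=0$ if $t\ge r$, and write $T_r=T_{0,r}$.

Suppose that $u\in H^1\cap C(\overline\Omega)$ and $u(y)=0$. Join $x$ to $y$ by a chain of Whitney balls with geometrically decreasing radii, and apply Poincaré's inequality. This gives
$$
T_r(u)(y)\le CN'(\nabla u)(y), \tag{3.1}
$$
where $N'$ has a larger aperture.

Fix $\chi\in C_0^\infty(B(0,6))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,5)$. For $z\in\partial\Omega$ and $0<r\le r_*=\operatorname{diam}(\Omega)/100$, let
$$
g_{z,r}(x)=r\chi((x-z)/r),\qquad v_{z,r}=r-u_{g_{z,r}}.
$$
Then $0\le v_{z,r}\le r$. Also $v_{z,r}=0$ on $\Delta(z,5r)$ and $v_{z,r}=r$ on $\partial\Omega\setminus B(z,6r)$.

The next two lemmas are a form of the localization argument in [KP].

**Lemma 3.1.** *Let $u\in H^1(D(z,16r))$ be a solution vanishing on $\Delta(z,16r)$, and let $m=r^{-3/2}\|\nabla u\|_{L^2(D(z,16r))}$. Then on $\Delta(z,r)$,*
$$
T_{t,r}(u)\le Cm\,T_{t,r}(v_{z,r}),\qquad N_r(\nabla u)\le Cm\,T_r(v_{z,r}). \tag{3.2}
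$$

*Proof.* Moser's estimate at the boundary and Poincaré's inequality give $|u|\le Crm$ in $D(z,12r)$.

By the boundary Hölder estimate, there is a small fixed $\theta$ such that $v_{z,r}(x)\ge r/2$ whenever $x\in\Omega\cap\partial B(z,8r)$ and $\delta(x)\le\theta r$. The same estimate gives $v_{z,r}\ge r/2$ near any point of $\partial\Omega\cap\partial B(z,8r)$, and such points exist because $\partial\Omega$ is connected. Harnack chains now give $v_{z,r}\ge cr$ on all of $\Omega\cap\partial B(z,8r)$.

The maximum principle, applied to the real and imaginary parts of $u$, yields $|u|\le Cm\,v_{z,r}$ in $D(z,8r)$. Then (3.2) follows from Caccioppoli's and Harnack's inequalities on the balls $B(x,3\delta(x)/4)$. ∎

We say that $(L)_p$ holds if there are $r_0\in(0,r_*]$ and $C$ such that
$$
\|T_r(v_{z,r})\|_{L^p(\Delta(z,r))}\le Cr^{2/p}\qquad\text{for all }z\in\partial\Omega,\ 0<r\le r_0 .
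$$
By (3.1), $(R)_p$ implies $(L)_p$ with $r_0=r_*$.

**Lemma 3.2.** *Assume $(R)_p$, and let $r\le r_0$. Let $u\in H^1(D(z,16r))$ be a solution equal to an affine function $\ell$ on $\Delta(z,16r)$. Then, with $m$ as above,*
$$
\|N_r(\nabla u)\|_{L^p(\Delta(z,r))}\le Cr^{2/p}\{|\nabla\ell|+m\}. \tag{3.3}
$$
*If $\ell=0$, it suffices to assume $(L)_p$.*

*Proof.* The case $\ell=0$ follows from (3.2). In general let $g=(\ell-\ell(z))\chi((x-z)/4r)$. The energy estimate and $(R)_p$ give
$$
\|\nabla u_g\|_2\le Cr^{3/2}|\nabla\ell|,\qquad\|N(\nabla u_g)\|_{p,\sigma}\le Cr^{2/p}|\nabla\ell| .
$$
Now apply the first case to $u-\ell(z)-u_g$. ∎

We come to the main estimate.

**Theorem 3.3.** *Let $1<p<\infty$ and $h\in Y_p$. Let $w\in H_0^1$ solve (1.8), and put $G=\nabla w+h$. If $(R)_p$ holds for $A$, then*
$$
\|N(G)\|_{p,\sigma}\le C\|h\|_{Y_p}, \tag{3.4}
$$
*where $C$ depends only on $p,\mu,\Omega$ and $C_0$. If $p<4$ and $h\in H_0^1$, then $(L)_p$ alone implies $\|N(G)\|_{p,\sigma}\le C\|h\|_{H^1}$.*

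*Proof.* Extend $h$ to $\mathbb R^3$; in the second case extend it by zero. For $k\ge0$ let $r_k=2^{-k}r_0$, and choose a maximal $r_k$-separated set $\{z_{kj}\}_j$ in $\partial\Omega$. The sets $\Delta_{kj}=\Delta(z_{kj},r_k)$ cover $\partial\Omega$. For fixed $k$, the balls $U_{kj}=B(z_{kj},16r_k)$ have bounded overlap.

Let $c_{kj}$ be the mean of $h$ over $U_{kj}$ in the first case, and $c_{kj}=0$ in the second. Set
$$
a_{kj}=r_k^{-3/2}\|h-c_{kj}\|_{L^2(U_{kj})},\qquad \alpha_k=\Big(\sum_jr_k^2a_{kj}^p\Big)^{1/p}.
$$

*Step 1: the $\alpha_k$ are summable.* If $h\in C^\gamma$, then $\alpha_k\le Cr_k^\gamma\|h\|_{C^\gamma}$. If $h\in W^{1,q}$ with $q=6/5$ or $q=2$, the Sobolev–Poincaré inequality gives
$$
a_{kj}\le Cr_k^{1-3/q}\|\nabla h\|_{L^q(U_{kj})}.
$$
This also holds in the second case, with $q=2$, because $h$ vanishes on a fixed fraction of $U_{kj}$. Sum over $j$, using Hölder's inequality and $\sum_jr_k^2\le C$ when $p<q$. We get
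$$
\alpha_k\le Cr_k^{\beta}\|\nabla h\|_{L^q(\mathbb R^3)},\qquad\beta=\frac2{\max(p,q)}+1-\frac3q. \tag{3.5}
$$
Here $\beta>0$ if $q=6/5$ and $p<4/3$, or if $q=2$ and $p<4$. So $\sum_k\alpha_k$ is bounded by the asserted norm of $h$ in every case.

*Step 2: local fields.* Let $w_{kj}\in H_0^1(\Omega\cap U_{kj})$ solve $\operatorname{div}\{A(\nabla w_{kj}+h-c_{kj})\}=0$, and put $G_{kj}=\nabla w_{kj}+h-c_{kj}$. The energy estimate gives
$$
\|\nabla w_{kj}\|_{L^2(\Omega\cap U_{kj})}+\|G_{kj}\|_{L^2(\Omega\cap U_{kj})}\le Cr_k^{3/2}a_{kj}. \tag{3.6}
$$
Suppose that $k\ge1$ and $\Delta_{k-1,j}$ meets $\Delta_{ki}$. Then $U_{ki}\subset U_{k-1,j}$, so $a_{ki}+|c_{ki}-c_{k-1,j}|\le Ca_{k-1,j}$. In $\Omega\cap U_{ki}$,
$$
G_{k-1,j}-G_{ki}=\nabla u,\qquad u=w_{k-1,j}-w_{ki}+(c_{ki}-c_{k-1,j})\cdot x .
$$
The function $u$ is a solution, and it is affine on $\partial\Omega\cap U_{ki}$. In the second case it vanishes there. Lemma 3.2 and (3.6) give
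$$
\int_{\Delta_{ki}}N_{r_k}(G_{k-1,j}-G_{ki})^p\,d\sigma\le Cr_k^2a_{k-1,j}^p. \tag{3.7}
$$
In the same way, since $G-G_{0i}=\nabla(w-w_{0i}+c_{0i}\cdot x)$ and $\|\nabla w\|_2\le C\|h\|_2$,
$$
\|N_{r_0}(G-G_{0i})\|_{L^p(\Delta_{0i})}\le C\|h\|_{L^2(\Omega\cup U_{0i})}. \tag{3.8}
$$

*Step 3: summation.* For $y\in\partial\Omega$, let $j_k(y)$ be the first index with $y\in\Delta_{k,j_k(y)}$. Write $G_k^y=G_{k,j_k(y)}$ and $G_{-1}^y=G$.

Let $x\in\Gamma(y)$. If $|x-y|\ge r_0$, then $G^\sharp(x)\le C\|h\|_2$. Otherwise $r_{l+1}\le|x-y|<r_l$ for some $l\ge0$, and on $B(x,\delta(x)/2)$,
$$
G=\sum_{k=0}^l(G_{k-1}^y-G_k^y)+G_l^y. \tag{3.9}
$$
Since $\delta(x)\ge r_{l+1}/a$, (3.6) gives $(G_l^y)^\sharp(x)\le Ca_{l,j_l(y)}$. Therefore
$$
N(G)(y)\le C\|h\|_2+\sum_{k\ge0}N_{r_k}(G_{k-1}^y-G_k^y)(y)+C\sum_{k\ge0}a_{k,j_k(y)}.
$$
Each $\Delta_{k-1,j}$ meets a bounded number of the $\Delta_{ki}$. By (3.7), the $k$-th term of the first sum has $L^p$ norm at most $C\alpha_{k-1}$ for $k\ge1$. The term $k=0$ is controlled by (3.8). The $k$-th term of the second sum has norm at most $C\alpha_k$. Step 1 finishes the proof. ∎

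Similarly, for $h\in H_0^1$ we have $N(h)(y)\le C\|h\|_2+C\sum_ka_{k,j_k(y)}$, with $c_{kj}=0$. Thus
$$
\|N(h)\|_{p,\sigma}\le C\|h\|_{H^1}\qquad\text{for }1<p<4. \tag{3.10}
$$

The converse in Theorem 1.1 needs a version that assumes no solvability. For $t>0$ and $\rho\le r_*$ let
$$
\Theta(t,\rho)=\sup_{z\in\partial\Omega,\ 0<r\le\rho}r^{-2/p}\|T_{t,r}(v_{z,r})\|_{L^p(\Delta(z,r))}.
$$
This is finite, because $T_{t,r}(v_{z,r})\le a\rho/t$.

**Lemma 3.4.** *Let $1<p<4$ and $h\in H_0^1$, and let $w\in H_0^1$ solve (1.8). For $z\in\partial\Omega$ and $r\le\rho$,*
$$
\|T_{t,r}(w)\|_{L^p(\Delta(z,r))}\le C\{1+\Theta(t,\rho)\}\,r^{2/p-3/2}\|h\|_{H^1},
$$
*where $C$ is independent of $t,\rho,r$ and $z$.*

*Proof.* Repeat the construction with $r_k=2^{-k}r$ and $c_{kj}=0$. Use (3.9) with $w$ and $w_{kj}$ in place of $G$ and $G_{kj}$.

For $k\ge1$, the difference $w_{k-1,j}-w_{ki}$ is a solution vanishing on $\partial\Omega\cap U_{ki}$. By (3.2) and (3.6),
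$$
\|T_{t,r_k}(w_{k-1,j}-w_{ki})\|_{L^p(\Delta_{ki})}\le C\Theta(t,\rho)\,r_k^{2/p}a_{k-1,j}.
$$
For $w-w_{0i}$, the same argument gives the bound $C\Theta(t,\rho)r^{2/p-3/2}\|h\|_2$. Only a bounded number of the $\Delta_{0i}$ meet $\Delta(z,r)$. For the last term in (3.9), Poincaré's inequality and (3.6) give $w_{lj}^\sharp(x)/\delta(x)\le Ca_{lj}$.

Summing as in Step 3, we bound the left side by
$$
C\{1+\Theta(t,\rho)\}\Big\{r^{2/p-3/2}\|h\|_2+\sum_k\alpha_k\Big\}.
$$
By (3.5) with $q=2$, we have $\sum_k\alpha_k\le Cr^\beta\|\nabla h\|_2$, where $\beta=\min(1/2,\,2/p-1/2)\ge2/p-3/2$. ∎

## 4. Proof of Theorem 1.1

**(i) implies (ii).** Let $\Lambda$ be the expression in braces in (1.5). Write $F=\nabla g+F_1$, where $F_1=\nabla\times(-\Delta)^{-1}\nabla\times F$. The function $g$ is smooth, and we cut it off away from $\overline\Omega$.

We have $\|F_1\|_{H^1(\Omega)}\le C\Lambda$, so (2.6) gives $\|n\times\nabla g\|_{p,\sigma}\le C\Lambda$. By $(R)_p$ and (2.1),
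$$
\|N(\nabla u_g)\|_{p,\sigma}+\|\nabla u_g\|_{6/5}\le C\Lambda .
$$
Choose $w_1\in H_0^1$ so that $G_1=\nabla w_1+F_1$ satisfies $\operatorname{div}(AG_1)=0$. Then $\|G_1\|_2\le C\Lambda$.

A field $E$ gives the required solution exactly when $V=E-\nabla u_g-G_1$ belongs to $V_A$ and
$$
\mathfrak a(V,\varphi)=\lambda\int_\Omega A(\nabla u_g+G_1)\cdot\varphi-\int_\Omega B^{-1}(\nabla\times F)\cdot\nabla\times\varphi \tag{4.1}
$$
for all $\varphi\in H_0(\mathrm{curl})$. So $E$ exists and is unique, and (2.5) gives $\|\nabla\times V\|_2\le C\Lambda$. Write $V=\nabla q+h$ as in Lemma 2.2. Then
$$
E-\nabla u_g=\nabla(q+w_1)+(h+F_1),\qquad\|h+F_1\|_{H^1}\le C\Lambda .
$$
The field $A(E-\nabla u_g)$ is divergence free, and $H^1\subset Y_p$ for $p<4$. Theorem 3.3 now gives (1.5).

**(ii) implies (i).** We use (ii) only for $F=\nabla g$. In this case
$$
E=\nabla u_g+V,\qquad V=\nabla q+h\in V_A,\qquad\|N(E)\|_{p,\sigma}\le C\|n\times\nabla g\|_{p,\sigma},
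$$
with $q,h$ as in Lemma 2.2.

We need two bounds for $h$. The first follows from (4.1) and (2.5). For the second, use $\mathfrak a(E,\overline V)=0$, $\nabla\times E=\nabla\times V$, and (2.4) with $J=AE$. They are
$$
\|h\|_{H^1}\le C\|\nabla u_g\|_{6/5},\qquad\|h\|_{H^1}\le C\|E\|_{6/5}. \tag{4.2}
$$

*Step 1: $(L)_p$ holds.* Take $g=g_{z,r}$. Given $\Phi\in L^6$, let $\psi\in H_0^1$ solve $\operatorname{div}(A^T\nabla\psi)=\operatorname{div}\Phi$. Testing with $u_g-g$ gives
$$
\int_\Omega\Phi\cdot\nabla u_g=\int_\Omega\Phi\cdot\nabla g-\int_\Omega A\nabla g\cdot\nabla\psi .
$$
Here $|\nabla g|\le C$, and $g$ is supported in $B(z,6r)$. By Lemma 2.1 the right side is at most $C(r^{5/2}+r^{2+\gamma})\|\Phi\|_6$. Hence $\|\nabla u_g\|_{6/5}\le Cr^2$, and (4.2) gives $\|h\|_{H^1}\le Cr^2$.

The function $W=v_{z,r}-q$ is continuous on $\overline\Omega$ by Lemma 2.1. It vanishes on $\Delta(z,5r)$, and $\nabla W=h-E$. By (3.1), (3.10) and (ii),
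$$
\|T_r(W)\|_{L^p(\Delta(z,r))}\le Cr^2+Cr^{2/p}\le Cr^{2/p}.
$$
Lemma 3.4 applies to $q$. Since $v_{z,r}=W+q$, we obtain for $r\le\rho$,
$$
r^{-2/p}\|T_{t,r}(v_{z,r})\|_{L^p(\Delta(z,r))}\le C+Cr^{1/2}\{1+\Theta(t,\rho)\}.
$$
Take the supremum over $z$ and $r\le\rho$, and choose $\rho$ with $C\rho^{1/2}\le1/2$. As $\Theta(t,\rho)$ is finite, it is bounded independently of $t$. Letting $t\to0$ gives $(L)_p$ with $r_0=\rho$.

*Step 2.* Now let $g$ be arbitrary. By the second part of Theorem 3.3, the second bound in (4.2), and (2.1),
$$
\|N(V)\|_{p,\sigma}\le C\|h\|_{H^1}\le C\|E\|_{6/5}\le C\|N(E)\|_{p,\sigma}.
$$
Since $\nabla u_g=E-V$, this proves (1.3). ∎

## 5. $L^p$ estimates in Lipschitz domains

In the rest of the paper $\Omega$ is Lipschitz. We use three standard facts.

- $H_0(\mathrm{curl})$ consists of the fields in $H(\mathrm{curl})$ with $n\times V=0$.
- A function in $H^1\cap C(\overline\Omega)$ can be approximated by smooth functions in both norms at once. So it may serve as a test function against $L^1$ boundary data.
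- If $(R)_p$ holds, then (1.3) extends to every $H^1$ solution $u$ with $n\times\nabla u\in L^p(\partial\Omega)$. Indeed, mollifying the trace in graph coordinates approximates it in both $W^{1,p}(\partial\Omega)$ and $H^{1/2}(\partial\Omega)$, and Fatou's lemma applies.

The adjoint mollification shows likewise that (1.4) need only be checked for continuous data.

**Lemma 5.1.** *If $v\in H^1$, $\operatorname{div}(B\nabla v)=0$ and $n\cdot B\nabla v=g\in L^p(\partial\Omega)$, then $\|\nabla v\|_{X_p}\le C\|g\|_{p,\sigma}$.*

*Proof.* For $4/3\le p<4$ this is the energy estimate, since $H^1$ functions have traces in $L^4$.

For $p\ge4$, use that $W^{1,6/5}$ functions have traces in $L^{4/3}$ and that $g$ has mean zero. Thus
$$
\int_{\partial\Omega}g\varphi=\int_\Omega\Phi\cdot\nabla\varphi\quad\text{with}\quad\|\Phi\|_6\le C\|g\|_{4,\sigma}, \tag{5.1}
$$
and Lemma 2.1 applies.

For $p<4/3$, let $\Phi\in L^6$. Let $\psi\in H^1$ have mean zero and solve $\int B^T\nabla\psi\cdot\nabla\varphi=\int\Phi\cdot\nabla\varphi$ for all $\varphi\in H^1$. Then $\int\Phi\cdot\nabla v=\int_{\partial\Omega}g\psi$. By Lemma 2.1 this is at most $C\|g\|_{1,\sigma}\|\Phi\|_6$ in absolute value. ∎

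Put $\Lambda=\|f\|_{p,\sigma}+\|\operatorname{Div}f\|_{p,\sigma}$. The next lemma assumes neither $(R)_p$ nor $(N)_p$.

**Lemma 5.2.** *Let $\lambda$ be regular. A finite energy solution of (1.2) with $n\times E=f$ satisfies*
$$
\|E\|_{X_p}+\|H\|_{X_p}\le C\Lambda,
$$
*where $C$ depends only on $p,\mu,\Omega,\kappa$ and a bound for $|\lambda|$. If $p\ge4/3$, such a solution exists for every tangential $f$ with $\Lambda<\infty$.*

*Proof.* *The $L^2$ bound for $p\ge4/3$.* For smooth $\varphi$, write $\varphi=\nabla u+h$ as in Lemma 2.4, with $u$ of mean zero. Then
$$
\Big|\int_{\partial\Omega}f\cdot\varphi\Big|=\Big|\int_{\partial\Omega}\{f\cdot h-(\operatorname{Div}f)u\}\Big|\le C\Lambda\|\varphi\|_{H(\mathrm{curl})}.
$$
By the Riesz theorem, $\int_{\partial\Omega}f\cdot\varphi=\int_\Omega\{W\cdot\varphi+(\nabla\times W)\cdot\nabla\times\varphi\}$ for some $W$ with $\|W\|_{H(\mathrm{curl})}\le C\Lambda$. The field $F=-\nabla\times W$ satisfies $\nabla\times F=W$ and $n\times F=f$.

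After subtracting the gradient of an $H_0^1$ function, we may assume that $\operatorname{div}(AF)=0$. The problem becomes $E-F\in V_A$ and $\mathfrak a(E-F,\varphi)=-\mathfrak a(F,\varphi)$. By (2.5) and (2.3) it has a unique solution, and $\|E\|_2+\|H\|_2\le C\Lambda$.

*The Morrey bound for $p\ge4$.* By Lemma 2.4,
$$
E=\nabla u+h,\qquad H=\nabla v+h',\qquad\|h\|_{H^1}+\|h'\|_{H^1}\le C\Lambda .
$$
Since $n\times\nabla u=f-n\times h$, the trace of $u$ minus a constant has norm at most $C\Lambda$ in $W^{1,4}(\partial\Omega)$. This space embeds in $W^{5/6,6}(\partial\Omega)$. So $u$ has the same trace as some $u_1$ with $\|\nabla u_1\|_6\le C\Lambda$. Lemma 2.1, applied to $u-u_1$ with $\Phi=-A(\nabla u_1+h)$, gives $\|E\|_{\mathcal M}\le C\Lambda$.

For $H$ we have
$$
\int_\Omega B\nabla v\cdot\nabla\varphi=-\int_{\partial\Omega}(\operatorname{Div}f)\varphi-\int_\Omega Bh'\cdot\nabla\varphi .
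$$
Thus (5.1) and Lemma 2.1 give $\|H\|_{\mathcal M}\le C\Lambda$.

*The case $p<4/3$.* We argue by duality. Let $J,K\in C_0^\infty(\Omega)$ with $\|J\|_6+\|K\|_6\le1$. Choose $q\in H_0^1$ so that $J_0=J-A^T\nabla q$ is divergence free. By Lemma 2.1, $\|J_0\|_{\mathcal M}\le C$. Since $\operatorname{div}(AE)=0$, we have $\int E\cdot J=\int E\cdot J_0$.

Let $V\in V_{A^T}$ solve the transposed problem
$$
\mathfrak a(\varphi,V)=\int_\Omega\{J_0\cdot\varphi+K\cdot\nabla\times\varphi\}\quad\text{for all }\varphi\in H_0(\mathrm{curl}).
$$
Put $Z=B^{-T}\nabla\times V-K$, so that $\nabla\times Z=\lambda A^TV+J_0$. By (2.5) and (2.3), $\|Z\|_2+\|\nabla\times Z\|_{\mathcal M}\le C$. Lemma 2.4 gives $Z=\nabla u+h$ with $\|h\|_{C^\gamma}\le C$ and $u$ of mean zero.

For every $\varphi\in H^1$,
$$
\int_\Omega B^T(\nabla u+h+K)\cdot\nabla\varphi=\int_\Omega(\nabla\times V)\cdot\nabla\varphi=0 .
$$
Hence $\|u\|_{C^\gamma}\le C$ by Lemma 2.1. Using $\mathfrak a(E,V)=0$ and (1.6), we find
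$$
\int_\Omega\{E\cdot J+(\nabla\times E)\cdot K\}=\int_\Omega\{E\cdot\nabla\times Z-(\nabla\times E)\cdot Z\}=\int_{\partial\Omega}\{(\operatorname{Div}f)u-f\cdot h\}.
$$
The right side is at most $C\Lambda$ in absolute value. So $\|E\|_{6/5}+\|\nabla\times E\|_{6/5}\le C\Lambda$. ∎

**Proof of Theorem 1.2.** By Lemmas 5.2 and 2.4,
$$
E=\nabla u+h,\qquad H=\nabla v+h',\qquad\|h\|_{Y_p}+\|h'\|_{Y_p}\le C\Lambda .
$$
Choose $w,w'\in H_0^1$ so that $G=\nabla w+h$ and $G'=\nabla w'+h'$ satisfy $\operatorname{div}(AG)=\operatorname{div}(BG')=0$. Theorem 3.3, applied to $A$ and to $B$, gives
$$
\|N(G)\|_{p,\sigma}+\|N(G')\|_{p,\sigma}\le C\Lambda .
$$

The field $E-G=\nabla(u-w)$ is the gradient of a solution for $A$. Its tangential trace is $f-n\times h$, which has $L^p$ norm at most $C\Lambda$ by (2.6). So $(R)_p$ gives $\|N(E-G)\|_{p,\sigma}\le C\Lambda$.

The field $H-G'=\nabla(v-w')$ is the gradient of a solution for $B$. Its conormal derivative is $-\operatorname{Div}f-n\cdot BG'$, which has $L^p$ norm at most $C\Lambda$ by (2.2). So $(N)_p$ gives $\|N(H-G')\|_{p,\sigma}\le C\Lambda$. This proves (1.7).

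For $p\ge4/3$, existence follows from Lemma 5.2. By (2.1), any solution with $N(E),N(H)\in L^p$ has finite energy. It is therefore unique, because $\lambda$ is regular. ∎

## 6. Proof of Theorem 1.3 and the corollaries

**Proof of Theorem 1.3.** Sufficiency follows from Theorem 1.2 and Remark 2.3. Necessity follows from (a) and (b), applied to both pairs.

For (a), take $f=n\times\nabla g$, so that $\operatorname{Div}f=0$. Then (1.7) gives (1.5) for $F=\nabla g$. Section 4 showed that this implies $(R)_p$ for $A$.

For (b), restrict $\lambda$ to a small disc on which $\kappa$ is bounded. Below, $C$ is independent of $\lambda$ and of the constant in (1.7). Let $v\in H^1$ satisfy $\operatorname{div}(B\nabla v)=0$, with $g=n\cdot B\nabla v\in L^p$.

By Lemmas 5.1 and 2.4(b), $B\nabla v=\nabla\times F$ with $F\in H^1$ and $\|F\|_{Y_p}\le C\|g\|_{p,\sigma}$. Let $f=n\times F$. Then $\operatorname{Div}f=-g$ and $\Lambda\le C\|g\|_{p,\sigma}$. Let $(E,H)$ be the finite energy solution with $E-F\in H_0(\mathrm{curl})$. Lemma 5.2 gives $\|E\|_{X_p}\le C\|g\|_{p,\sigma}$.

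The field $H'=H-\nabla v=B^{-1}\nabla\times(E-F)$ satisfies
$$
\nabla\times H'=\lambda AE,\qquad\operatorname{div}(BH')=0,\qquad n\cdot BH'=0 .
$$
Test the first equation with $\overline{E-F}$ and use (2.4). This gives $\|H'\|_2\le C|\lambda|\,\|g\|_{p,\sigma}$. By Lemma 2.4,
$$
H'=\nabla u+h,\qquad\|h\|_{Y_p}\le C|\lambda|\,\|g\|_{p,\sigma}.
$$
Choose $w\in H_0^1$ so that $G=\nabla w+h$ satisfies $\operatorname{div}(BG)=0$. By Theorem 3.3 and the energy estimate,
$$
\|G\|_2+\|N(G)\|_{p,\sigma}\le C|\lambda|\,\|g\|_{p,\sigma}.
$$

Let $v_1=w-u$. Then $\nabla v_1=G-H'$, so $v_1$ is a solution for $B$ with conormal derivative $n\cdot BG$. We have
$$
\nabla v=(H-G)+\nabla v_1 .
$$
By (1.7), $\|N(H-G)\|_{p,\sigma}\le C'\|g\|_{p,\sigma}$, with $C'$ independent of $v$. If $\lambda_0$ is small, (2.2) gives
$$
\|\nabla v_1\|_2+\|n\cdot B\nabla v_1\|_{p,\sigma}\le\tfrac12\|g\|_{p,\sigma}.
$$
Apply the same step to $v_1$, and continue. This writes $\nabla v$ as a series $\sum_{k\ge0}W_k$, convergent in $L^2$, with $\|N(W_k)\|_{p,\sigma}\le C'2^{-k}\|g\|_{p,\sigma}$. Summing gives (1.4). ∎

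**Proof of Corollary 1.4.** Kenig and Shen [KS] proved the following for real symmetric periodic coefficients whose modulus of continuity satisfies a square Dini condition. In a bounded Lipschitz domain, $(R)_p$ and $(N)_p$ hold for $1<p<2+\eta$, with constants independent of $\varepsilon$. Their regularity estimate contains the $L^p$ norm of the datum. This term is removed by subtracting the mean, since $\partial\Omega$ is connected.

By Remark 2.3, $\kappa\le C(1+|\lambda|/d)$. The constant in Theorem 1.2 is therefore independent of $\varepsilon$. The Rellich estimate follows from (2.2). ∎

**Proof of Corollary 1.5.** For such $A$ in a bounded chord-arc domain, Mourgoglou, Poggi and Tolsa [MPT] proved that the regularity problem with Hajłasz–Sobolev data is solvable in $L^p$ for all $p>1$ close to $1$. In a two-sided chord-arc domain, the Hajłasz norm is comparable to the $L^p$ norm of the tangential gradient [MT, TT]. Thus $(R)_p$ holds, and Theorem 1.1 applies. ∎

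**Remark 6.1.** Fix $1<p<\infty$. Dindoš, Pipher and Rule [DPR] proved $(R)_p$ and $(N)_p$ when the Lipschitz constant of $\Omega$ and the Carleson norm of $\delta^{-1}(\operatorname{osc}_{B(x,\delta/2)}A)^2\,dx$ are small enough. Theorem 1.2 gives (1.7) when $A$ and $B$ both satisfy this condition. The role of the Neumann hypothesis is of particular interest for large Carleson norms, since Neumann solvability need not be preserved under large Carleson perturbations [Mo].
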